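\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Proof}{\noindent{\bf Proof}\par}
\newcommand{\proofend}{\par\noindent$\Box$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\title{Exact unitary 2-designs for qubits with $O(d^{9/2})$ elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d=2^n$ be the dimension of a system of $n$ qubits. An exact unitary
2-design in dimension $d$, weighted or not, has at least $d^4-2d^2+2$
elements. In 2005, Chau found designs with $d^5-d^3$ elements.

We show that the exponent 5 is not optimal. For every even $n$ we construct
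an exact 2-design with positive weights and fewer than
$\frac52 d^{9/2}+2d^4$ elements, all of them in the Clifford group. The
construction uses conjugacy classes from $2\sqrt d+2$ copies of $\SL_2(d)$
in $\Sp_4(\sqrt d)$, together with one class of involutions. All elements
and weights are explicit. We do not decide whether the order $d^4$ can be
attained.
\end{abstract}

\noindent{\bf Key Words:}

Unitary design, Clifford group, symplectic group, spread

\medskip
\noindent MSC2020: 05B30, 81P45, 20G40, 51E23

\section{Introduction}\label{sec:intro}

Let $U(d)$ be the unitary group, with its Haar probability measure.
A \emph{weighted unitary 2-design} is a finite set $\mathcal D\subset U(d)$
with positive weights $p(U)$ of sum 1, such that
\begin{equation}\label{eq:design}
 \sum_{U\in\mathcal D}p(U)\,(U\otimes U)\,A\,(U\otimes U)^*
 =\int_{U(d)}(U\otimes U)\,A\,(U\otimes U)^*\,dU
\end{equation}
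holds for every operator $A$ on $\mathbb C^d\otimes\mathbb C^d$. We simply
call this a \emph{design}. Designs with equal weights were introduced by
Dankert, Cleve, Emerson and Livine \cite{DCEL} and by Gross, Audenaert and
Eisert \cite{GAE}. For the weighted version see Scott \cite{Scott} and Roy
and Scott \cite{RS}. A design can replace a Haar random unitary in process
tomography \cite{Scott} or in non-malleable encryption \cite{ABW}. There
$|\mathcal D|$ is the number of measurement outcomes or of keys.

Every design has at least $d^4-2d^2+2$ elements, see \cite{GAE,Scott}.
If $d$ is a prime power, then the Clifford group contains a design with
$d^5-d^3$ elements, made up of the Pauli group and the group $\SL_2(d)$.
This is due to Chau \cite{Chau}. For qubits, Cleve, Leung, Liu and Wang
\cite{CLLW} implemented this design with a nearly linear number of gates,
and Can, Rengaswamy, Calderbank and Pfister \cite{CRCP} derived it from the
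Kerdock code. Approximate designs of size close to $d^4$ exist \cite{ABW}.
The question where the exponent for exact designs lies between 4 and 5
goes back to \cite{GAE}. We know of no published infinite family with an
exponent below 5.

Our result is:

\begin{Theorem}\label{thm:main}
Let $n\ge2$ be even and $d=2^n$. Then the Clifford group on $n$ qubits
contains a weighted unitary 2-design with rational weights and fewer than
\[
   \tfrac52\,d^{9/2}+2\,d^4
\]
elements.
\end{Theorem}

So for qubits the exponent 5 is not optimal, not even within the Clifford
group. The theorem falls short of determining the optimal exponent: for
even $n$ this may still be any number from 4 to $9/2$. Our weights are not
equal, and we obtain nothing for odd~$n$.

By a standard reduction, recalled in section~\ref{sec:pauli}, it suffices
to find a probability distribution of small support on $\Sp_{2n}(2)$ that
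sends each nonzero vector to a uniformly distributed nonzero vector.
A sharply transitive set would be ideal, but M\"uller and Nagy \cite{MN}
showed that there is none for $n\ge2$.

A conjugacy class of elements of $\SL_2(d)$ without eigenvalues in
$\mathbb F_d$ comes close to such a set. It maps $v$ to $w$ exactly once,
unless $v$ and $w$ are proportional over $\mathbb F_d$. The difficulty is
to supply the missing pairs without disturbing the others. To do so we vary
the structure of the space over $\mathbb F_d$, keeping its structure over
the subfield $\mathbb F_s$, $s=\sqrt d$. In section~\ref{sec:fields} we give
$2(s+1)$ such structures. Their missing pairs are spread evenly over the
pairs that are orthogonal and independent over $\mathbb F_s$. In
characteristic 2 there is a class of only $d^2-1$ involutions in $\Sp_4(s)$
that covers these pairs evenly, see section~\ref{sec:inv}. The pairs that
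are proportional over $\mathbb F_s$ are then few enough to be treated
directly.

Two of the ingredients come from finite geometry. The conjugacy class just
mentioned is the affine part of an elliptic ovoid of the quadric $Q(4,d)$.
Our $2(s+1)$ structures correspond to two perpendicular conics on the
quadric $Q^-(5,s)$, and Theorem~\ref{thm:cover} is a form of the known
property of 3-regular triads in a generalized quadrangle, see \cite{PT},
section~1.4. We prove what we need by calculation, so the reader does not
have to be familiar with that theory.

\section{The symplectic space $V$ and the Clifford group}\label{sec:pauli}

\subsection{Description of the space $V$}\label{sec:V}

Let $n=2k$, $s=2^k$ and $d=s^2$. Put $F=\mathbb F_s$ and $K=\mathbb F_d$.
For $x\in K$ we write $\bar x=x^s$ and $\tr(x)=x+\bar x$. Then $\tr(x)=0$
if and only if $x\in F$. The absolute trace $F\to\mathbb F_2$ is denoted
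by $\Tr$.

We consider $V=K^2$ as a vector space of dimension 4 over $F$, with the
bilinear form
\[
  \omega\big((x,y),(x',y')\big)=\tr(x\bar x')+\tr(y\bar y').
\]
This form is nondegenerate and alternating. It is also symmetric, since
the characteristic is 2. Let $G\cong\Sp_4(s)$ be the group of $F$-linear
maps of $V$ that preserve $\omega$.

For a function $\mu:G\to\mathbb R$ and nonzero $v,w\in V$ we put
\[
   \mu[v,w]=\sum_{g\in G,\; gv=w}\mu(g).
\]
We identify a subset $C$ of $G$ with its characteristic function. Thus
$C[v,w]$ is the number of elements of $C$ that map $v$ to $w$.

\begin{Definition}
A function $\mu:G\to\mathbb R$ is called \emph{mixing} if $\mu\ge0$ and
$\mu[v,w]=1$ for all nonzero $v,w\in V$.
\end{Definition}

Summing over $w$ for a fixed $v$, we see that the values of a mixing
function add up to $d^2-1$.

\subsection{From a mixing function to a design}\label{sec:reduction}

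Over $\mathbb F_2$ the space $V$ has dimension $2n$, and $\Tr\circ\,\omega$
is a symplectic form on it. So we may label the Hermitian Pauli matrices on
$n$ qubits by the vectors of $V$, in such a way that $P_0=1$, the product
$P_vP_w$ is a multiple of $P_{v+w}$, and
\[
   P_vP_w=(-1)^{\Tr\omega(v,w)}P_wP_v .
\]
The $P_v$ are an orthogonal basis of the space of $d\times d$ matrices.
The Clifford group induces the full group $\Sp_{2n}(2)$ on the labels, see
e.g.\ \cite{CRSS}. Since $G\subset\Sp_{2n}(2)$, we may select for each
$g\in G$ a Clifford unitary $U_g$ with $U_gP_vU_g^*=\pm P_{gv}$ for all
$v\in V$.

The following lemma is well known, see \cite{Chau,CLLW}.

\begin{Lemma}\label{lem:reduction}
Let $\mu$ be mixing. Then the matrices $P_aU_g$ with $a\in V$ and
$\mu(g)>0$ form a design, where $P_aU_g$ has weight
$\mu(g)/\big(d^2(d^2-1)\big)$.
\end{Lemma}

\Proof
It suffices to check (\ref{eq:design}) for $A=P_v\otimes P_{v'}$.
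Put $S=\sum_{w\ne0}P_w\otimes P_w$. The right-hand side of
(\ref{eq:design}) is the orthogonal projection of $A$ onto the commutant of
the matrices $U\otimes U$. That commutant is spanned by the identity and by
the swap operator, which is $(1+S)/d$. Hence the right-hand side is equal to
\[
  0\quad\text{if } v\ne v',\qquad
  1\quad\text{if } v=v'=0,\qquad
  S/(d^2-1)\quad\text{if } v=v'\ne0 .
\]
On the left-hand side, conjugation with $P_aU_g\otimes P_aU_g$ maps $A$ to
\[
   \pm(-1)^{\Tr\omega(a,\,gv+gv')}\;P_{gv}\otimes P_{gv'} .
\]
Here the first sign does not depend on $a$, and it is $+$ if $v=v'$.
For $v\ne v'$ the sum over $a$ vanishes. For $v=v'=0$ we obtain 1.
For $v=v'\neq0$ we obtain $(d^2-1)^{-1}\sum_{w\ne0}\mu[v,w]\,P_w\otimes P_w$,
which is $S/(d^2-1)$.
\proofend

\section{Quadratic extensions of $F$ acting on $V$}\label{sec:fields}

\subsection{A set $\mathcal J$ of $2(s+1)$ operators}\label{sec:J}

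Fix $c\in F$ with $\Tr(c)=1$. Then the polynomial $\xi^2+\xi+c$ is
irreducible over $F$. The set
\[
   Z=\{z\in K\mid z\bar z=c\}
\]
has $s+1$ elements. For $z\in Z$ we define $F$-linear maps $X_z$ and $Y_z$
of $V$ by
\begin{equation}\label{eq:XY}
  X_z(x,y)=(\bar z y,\; zx+y),\qquad
  Y_z(x,y)=(z\bar y,\; z\bar x+y).
\end{equation}
Their values on the vectors $(x,0)$ show that these $2(s+1)$ maps are
distinct. Let $\mathcal J$ be the set of all of them.

\begin{Lemma}\label{lem:J}
For $J\in\mathcal J$ and $v,w\in V$ we have
\[
   J^2=J+c,\qquad \omega(v,Jv)=0,\qquad \omega(v,Jw)=\omega(Jv,w).
\]
\end{Lemma}

\Proof
From (\ref{eq:XY}) we obtain
\begin{align*}
 X_z^2(x,y)&=(cx+\bar zy,\; cy+zx+y),\\
 Y_z^2(x,y)&=(cx+z\bar y,\; cy+z\bar x+y),
\end{align*}
which is the first equation. For $v=(x,y)$ we have
\begin{align*}
 \omega(v,X_zv)&=\tr(xz\bar y)+\tr(y\bar z\bar x)+\tr(y\bar y),\\
 \omega(v,Y_zv)&=\tr(x\bar z y)+\tr(y\bar z x)+\tr(y\bar y).
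\end{align*}
In each line the first two terms are equal and the third is zero. This
gives the second equation. Applying it to $v+w$ yields the third.
\proofend

So $L_J=F+FJ$ is a field with $d$ elements, and $V$ is a vector space of
dimension 2 over $L_J$. The last two equations of Lemma~\ref{lem:J} remain
true if $J$ is replaced by any element of $L_J$.

\subsection{A double cover of the isotropic planes}\label{sec:cover}

An \emph{isotropic plane} is a 2-dimensional $F$-subspace $m$ of $V$ on
which $\omega$ vanishes. It satisfies $m=m^\perp$. The isotropic planes
through a nonzero vector $v$ correspond to the 1-dimensional subspaces of
$v^\perp/Fv$, so there are $s+1$ of them. Hence the total number of
isotropic planes is
\[
   (s^4-1)(s+1)/(s^2-1)=(s^2+1)(s+1).
\]
For each $J$ the $s^2+1$ subspaces $L_Jv$, $v\ne0$, are isotropic planes.
We will show that every isotropic plane occurs for exactly two operators
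$J\in\mathcal J$.

\begin{Lemma}\label{lem:circle}
Let $\alpha\in K$ and $\rho\in F$, not both zero. Let $N(\alpha,\rho)$ be
the number of $z\in Z$ with $\tr(z\alpha)=\rho$. Then
\[
 N(\alpha,\rho)=
 \begin{cases}
   1&\text{if }\rho=0,\\
   2&\text{if }\rho\ne0\text{ and }\Tr(c\alpha\bar\alpha/\rho^2)=1,\\
   0&\text{if }\rho\ne0\text{ and }\Tr(c\alpha\bar\alpha/\rho^2)=0.
 \end{cases}
\]
\end{Lemma}

\Proof
If $\alpha=0$ then $\rho\ne0$ and there is no solution, as claimed.
Otherwise we substitute $u=z\alpha$. We have to count the $u\in K$ with
$u\bar u=c\alpha\bar\alpha$ and $\tr(u)=\rho$.

For $\rho=0$ this means $u\in F$ and $u^2=c\alpha\bar\alpha$, so there is
one solution. For $\rho\ne0$ a solution does not lie in $F$, and its minimal
polynomial is $\xi^2+\rho\xi+c\alpha\bar\alpha$. So there are two solutions
if that polynomial is irreducible over $F$, and none otherwise. It is
irreducible if and only if $\Tr(c\alpha\bar\alpha/\rho^2)=1$.
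\proofend

\begin{Theorem}\label{thm:cover}
Let $v,w\in V$ be linearly independent over $F$. The number of
$J\in\mathcal J$ with $w\in L_Jv$ is $2$ if $\omega(v,w)=0$, and $0$
otherwise.
\end{Theorem}

\Proof
We have $L_Jv\subset v^\perp$, so we may assume $\omega(v,w)=0$. Then
$m=Fv+Fw$ is an isotropic plane. Since $L_Jv=Fv+FJv$ has dimension 2, the
condition $w\in L_Jv$ is equivalent to $Jv\in m=m^\perp$. By
Lemma~\ref{lem:J} this is equivalent to $\omega(v,Jw)=0$.

Write $v=(x,y)$ and $w=(x',y')$, and put
\[
  \alpha=x\bar y'+x'\bar y,\qquad
  \beta=xy'+x'y,\qquad
  \rho=\tr(x\bar x')=\tr(y\bar y').
\]
The two expressions for $\rho$ agree because $\omega(v,w)=0$. From
(\ref{eq:XY}) we obtain
\begin{align*}
 \omega(v,X_zw)&=\tr(xz\bar y')+\tr(y\bar z\bar x')+\rho
               =\tr(z\alpha)+\rho,\\
 \omega(v,Y_zw)&=\tr(x\bar z y')+\tr(y\bar z x')+\rho
               =\tr(z\bar\beta)+\rho.
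\end{align*}
In the sum $\alpha\bar\alpha+\beta\bar\beta$ the terms
$x\bar x\,y'\bar y'$ and $x'\bar x'\,y\bar y$ occur twice and cancel. Thus
\begin{equation}\label{eq:pluecker}
 \alpha\bar\alpha+\beta\bar\beta
 =\tr(x\bar x'\,y\bar y')+\tr(x\bar x'\,\bar y y')
 =\tr(x\bar x')\tr(y\bar y')=\rho^2 .
\end{equation}

\noindent Case $\rho\ne0$.

By (\ref{eq:pluecker}) we have
\[
  \Tr(c\alpha\bar\alpha/\rho^2)+\Tr(c\beta\bar\beta/\rho^2)=\Tr(c)=1 .
\]
So exactly one of the two traces is 1, and Lemma~\ref{lem:circle} gives
$N(\alpha,\rho)+N(\bar\beta,\rho)=2$.

\smallskip
\noindent Case $\rho=0$.

Here $x\bar x'\in F$ and $y\bar y'\in F$. So $x,x'$ are linearly dependent
over $F$, and so are $y,y'$. Hence $m\subset Fx_0\times Fy_0$ for some
nonzero $x_0,y_0\in K$. Write $v=(ax_0,by_0)$ and $w=(a'x_0,b'y_0)$ with
$a,b,a',b'\in F$. Then $\beta=(ab'+a'b)x_0y_0$, which is nonzero since $v$
and $w$ are independent. By (\ref{eq:pluecker}) we also have $\alpha\ne0$.
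Lemma~\ref{lem:circle} gives $N(\alpha,0)+N(\bar\beta,0)=1+1$.
\proofend

\section{The groups $G_J$ and their trace classes}\label{sec:classes}

For $J\in\mathcal J$ let $G_J\cong\SL_2(d)$ be the group of $L_J$-linear
maps of $V$ with determinant 1.

\begin{Lemma}
$G_J$ is a subgroup of $G$.
\end{Lemma}

\Proof
Let $e_1,e_2$ be a basis of $V$ over $L_J$, and let $a_i,b_i\in L_J$.
By the remark after Lemma~\ref{lem:J} we have
\[
  \omega(a_1e_1+a_2e_2,\;b_1e_1+b_2e_2)
   =\omega\big(e_1,\,(a_1b_2+a_2b_1)e_2\big).
\]
The determinant $a_1b_2+a_2b_1$ is invariant under $G_J$.
\proofend

For $t\in L_J$ let $C_{J,t}$ be the set of elements of $G_J$ that have
trace $t$ as $L_J$-linear maps. We call this a \emph{trace class}.

\begin{Lemma}\label{lem:class}
For nonzero $v,w\in V$ we have
\[
 C_{J,t}[v,w]=
 \begin{cases}
  1&\text{if } w\notin L_Jv,\\
  d&\text{if } w=\lambda v,\ \lambda\in L_J,\ \lambda+\lambda^{-1}=t,\\
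  0&\text{if } w=\lambda v,\ \lambda\in L_J,\ \lambda+\lambda^{-1}\ne t.
 \end{cases}
\]
If the equation $\lambda+\lambda^{-1}=t$ has $e$ solutions in
$L_J\setminus\{0\}$, then $|C_{J,t}|=d(d-1+e)$.
\end{Lemma}

\Proof
Let $g$ be $L_J$-linear with $gv=w$. If $v,w$ is a basis over $L_J$, then
$g$ has determinant 1 and trace $t$ precisely if $gw=v+tw$.

If $w=\lambda v$, we extend $v$ to a basis $v,v'$. Then $g$ has determinant
1 precisely if $gv'=bv+\lambda^{-1}v'$ for some $b\in L_J$. All these $d$
maps have trace $\lambda+\lambda^{-1}$.

The formula for $|C_{J,t}|$ follows by summing over $w$ for a fixed $v$.
\proofend

There are only $d-1$ nonzero elements $\lambda$ in $L_J$. So for each $J$
we may select a $t_J\in L_J$ that is not of the form
$\lambda+\lambda^{-1}$. We put $E_J=C_{J,t_J}$. Then $|E_J|=d(d-1)$, and
\begin{equation}\label{eq:E}
  E_J[v,w]=1\quad\text{if }w\notin L_Jv,\qquad
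  E_J[v,w]=0\quad\text{if }w\in L_Jv .
\end{equation}

\section{The involutions attached to the isotropic planes}\label{sec:inv}

Let $m$ be an isotropic plane with basis $a,b$. Define $M:V\to V$ by
\[
   Mv=\omega(v,a)\,b+\omega(v,b)\,a .
\]
The kernel of $M$ is $m^\perp=m$, and its image is also $m$. So $M^2=0$.
We have $\omega(v,Mv)=0$ and $\omega(v,Mw)=\omega(Mv,w)$. For $f\in F$ this
implies
\[
  \omega\big((1+fM)v,\,(1+fM)w\big)=\omega\big(v,\,(1+fM)^2w\big)
   =\omega(v,w).
\]
A change of the basis of $m$ multiplies $M$ by the determinant of that
change. Hence
\[
   R_m=\{1+fM\mid f\in F,\ f\ne0\}
\]
is a set of $s-1$ involutions in $G$ that depends on $m$ only. Its elements
have fixed space $m$, so the sets $R_m$ are disjoint. Their union $R$ has
\[
   (s-1)(s+1)(s^2+1)=d^2-1
\]
elements. These are the short root elements of $\Sp_4(s)$.

\begin{Lemma}\label{lem:R}
For nonzero $v,w\in V$ we have
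\[
 R[v,w]=
 \begin{cases}
  s^2-1&\text{if } w=v,\\
  s&\text{if } w\notin Fv \text{ and } \omega(v,w)=0,\\
  0&\text{otherwise.}
 \end{cases}
\]
\end{Lemma}

\Proof
An element of $R_m$ fixes $v$ if and only if $v\in m$. There are $s+1$ such
planes, so $R[v,v]=(s+1)(s-1)$.

If $v\notin m$, then $m\cap v^\perp$ has dimension 1 and is spanned by $Mv$.
So, as $g$ runs through $R_m$, the vector $v+gv$ runs once through the
nonzero vectors of $m\cap v^\perp$.

Now let $w\ne v$ and $u=v+w$. Then $R[v,w]$ is the number of isotropic
planes $m$ with $v\notin m$ and $u\in m\cap v^\perp$. There is no such plane
if $\omega(v,w)\ne0$, or if $u\in Fv$. In the remaining case exactly one of
the $s+1$ isotropic planes through $u$ contains $v$, and the other $s$
planes are counted.
\proofend

\section{Construction of the design}\label{sec:design}

Fix one operator $I\in\mathcal J$, and put
\[
   T=\{\lambda+\lambda^{-1}\mid\lambda\in F\setminus\{0,1\}\}.
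\]
Then $0\notin T$ and $|T|=(s-2)/2$. For $t\in T$ the equation
$\lambda+\lambda^{-1}=t$ has exactly two solutions in $L_I$, and both lie
in $F\setminus\{0,1\}$. We define four functions on $G$:
\begin{align*}
 \mu_1&=\frac1{2(s+1)}\sum_{J\in\mathcal J}E_J\,, &
 \mu_2&=\frac1d\sum_{t\in T}\big(C_{I,t}-E_I\big),\\
 \mu_3&=\frac1{s(s+1)}\,R\,, &
 \mu_4&=\frac1s\,\{1\}\,.
\end{align*}

\begin{Theorem}\label{thm:mixing}
The function $\mu=\mu_1+\mu_2+\mu_3+\mu_4$ is mixing. Its support has at most
\begin{equation}\label{eq:support}
   \big(\tfrac52 s+2\big)\,d^2-\big(\tfrac32 s+3\big)\,d
\end{equation}
elements.
\end{Theorem}

\Proof
The only set that occurs with a negative coefficient is $E_I$, in $\mu_2$.
Its total coefficient in $\mu_1+\mu_2$ is
\[
   \frac1{2(s+1)}-\frac{s-2}{2s^2}=\frac{s+2}{2s^2(s+1)}>0 .
\]
Hence $\mu\ge0$.

There are four kinds of pairs of nonzero vectors $v,w$. We claim that the
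values $\mu_i[v,w]$ are as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|l|c|c|c|c|}
\hline
  &\mu_1&\mu_2&\mu_3&\mu_4\\
\hline
 \omega(v,w)\ne0 &1&0&0&0\\
\hline
 \omega(v,w)=0,\ w\notin Fv &\frac s{s+1}&0&\frac1{s+1}&0\\
\hline
 w=\lambda v,\ \lambda\in F\setminus\{0,1\} &0&1&0&0\\
\hline
 w=v &0&0&\frac{s-1}s&\frac1s\\
\hline
\end{array}
\]
By Theorem~\ref{thm:cover}, the number of $J\in\mathcal J$ with
$w\notin L_Jv$ is $2s+2$ in the first row and $2s$ in the second. It is 0
in the last two rows, since $F\subset L_J$. Together with (\ref{eq:E}) this
gives the column for $\mu_1$.

By Lemma~\ref{lem:class} and (\ref{eq:E}), the value $(C_{I,t}-E_I)[v,w]$
is $d$ if $w=\lambda v$ with $\lambda\in L_I$ and $\lambda+\lambda^{-1}=t$,
and it is 0 otherwise. For $t\in T$ the first possibility occurs in the
third row only, and there it occurs for exactly one $t$. This gives the
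column for $\mu_2$.

The column for $\mu_3$ follows from Lemma~\ref{lem:R}, and the column for
$\mu_4$ is immediate. Every row has sum 1, so $\mu$ is mixing.

By Lemma~\ref{lem:class} we have $|C_{I,t}|=d(d+1)$ for $t\in T$. Thus the
size of the support is at most
\[
  2(s+1)\,d(d-1)+\tfrac12(s-2)\,d(d+1)+(d^2-1)+1 ,
\]
which is equal to (\ref{eq:support}).
\proofend

\noindent{\bf Proof of Theorem~\ref{thm:main}}

Apply Lemma~\ref{lem:reduction} to the function $\mu$ of
Theorem~\ref{thm:mixing}. The weights are rational, and the number of
elements is at most $d^2$ times (\ref{eq:support}). This is less than
$(\frac52s+2)\,d^4=\frac52d^{9/2}+2d^4$.
\proofend

The design is smaller than Chau's for every even $n\ge4$. The following
table gives the sizes, divided by the common factor $d^2$ that comes from
the Pauli group.
\[
\begin{array}{|l|r|r|r|}
\hline
 \text{Number $n$ of qubits}&4&6&8\\
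\hline
 \text{Chau's design, } d^3-d&4080&262080&16776960\\
\hline
 \text{Bound (\ref{eq:support})}&2928&89152&2745600\\
\hline
\end{array}
\]

\section*{Notation}

\begin{tabular}{lll}
Symbol&Description&Section\\[1ex]
$c$&An element of $F$ with $\Tr(c)=1$&\ref{sec:J}\\
$C_{J,t}$&The set of elements of $G_J$ with trace $t$&\ref{sec:classes}\\
$d$, $s$&The dimension $d=2^n$ and its square root&\ref{sec:V}\\
$E_J$&A trace class in $G_J$ without eigenvalues in $L_J$&\ref{sec:classes}\\
$F$, $K$&The fields with $s$ and with $d$ elements&\ref{sec:V}\\
$G$&The symplectic group of $(V,\omega)$ over $F$&\ref{sec:V}\\
$G_J$&The special linear group of $V$ over $L_J$&\ref{sec:classes}\\
$\mathcal J$&The set of the operators $X_z$, $Y_z$, $z\in Z$&\ref{sec:J}\\
$L_J$&The field $F+FJ$&\ref{sec:J}\\
$\mu[v,w]$&The sum of $\mu(g)$ over all $g$ with $gv=w$&\ref{sec:V}\\
$P_v$, $U_g$&Pauli matrices and Clifford unitaries&\ref{sec:reduction}\\
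$R$&The set of short root elements of $G$&\ref{sec:inv}\\
$\tr$, $\Tr$&The traces $K\to F$ and $F\to\mathbb F_2$&\ref{sec:V}\\
$V$, $\omega$&The space $K^2$ and its symplectic form over $F$&\ref{sec:V}\\
$Z$&The set of elements of $K$ with norm $c$&\ref{sec:J}
\end{tabular}

\end{document}
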